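\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\varkappa}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\Tf}{{\mathfrak T}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\ex}{\mathrm{ex}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\cconv}{\overline{\mathrm{conv}}\,}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[A short proof of Birkhoff's theorem]
{A short proof of Birkhoff's theorem\\ for a family of probability spaces}
\author{Claude}
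\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of both parts of Safarov's extension of
Birkhoff's theorem to countable families of intersecting probability
spaces. Each part is reduced to functions with finite support.
\end{abstract}

\maketitle

Call a matrix with nonnegative entries {\it doubly stochastic} if each
row and each column is a probability vector. For finite matrices,
Birkhoff \cite{Bi} showed that
\begin{enumerate}
\item[(I)]
the extreme doubly stochastic matrices are the permutation matrices,
\item[(II)]
convex combinations of the extreme matrices exhaust the doubly
stochastic ones.
\end{enumerate}
The following developments are the closest to our subject.
\begin{enumerate}
\item[$\bullet$]
For infinite matrices (I) is still true \cite{Ke}, while (II), with a
closure added, holds in some topologies \cite{Ke} and fails in others
\cite{Is}.
\item[$\bullet$]
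If rows and columns are replaced by the vertices of a finite graph, and
entries by its edges, then the extreme points take the values $0$,
$\frac12$, $1$, and the value $\frac12$ occurs on disjoint odd cycles.
This goes back to Balinski \cite{Ba}. For the related case of symmetric
matrices, finite and infinite, see the references in \cite{GMS}.
\item[$\bullet$]
Safarov \cite{Sa1,Sa2} replaced rows and columns by an arbitrary
countable family of countable sets, and allowed decay conditions at
infinity. The main results of \cite{Sa2} are Theorem 2.11, which
extends (I), and Theorem 3.3, which extends (II).
\end{enumerate}

The purpose of this note is to prove these two theorems in a simpler
way. Apart from Tikhonov's theorem and the separation theorem, the
proofs use only Minkowski's theorem that a compact convex subset of
$\R^d$ is the convex hull of its extreme points.

Section 2 deals with extreme points. The proof in \cite{Sa2} decomposes
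cycles, propagates a perturbation through an infinite tree-like graph,
and examines the ways in which a path can be attached to an odd cycle.
None of this is needed. A count of equations shows that finitely
supported extreme points take only the values $0$, $\frac12$, $1$, and
compactness extends this to all extreme points. The support then has
vertex degrees at most two, and the theorem follows at once. The count
is the usual one from linear programming. The compactness step is a
form of Milman's converse to the Krein--Milman theorem; Gould
\cite[Section 2.2]{Go} combined truncation with that converse in the
case of doubly substochastic matrices.

Section 3 deals with the closed convex hull and is independent of
Section 2. The two-coloured extension and the gliding hump argument
used there are ideas from \cite[Lemma 3.1]{Sa2}, and we prove what we
need of them in full. The simplification is Lemma \ref{L3.1}, which
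reaches a finitely supported function in one averaging step, before
anything is extended. It replaces two successive approximation
procedures of \cite{Sa2}, and it removes all tail estimates from the
construction of the extension.

One point in the statement of \cite[Theorem 3.3]{Sa2} needs care. The
equality asserted there requires the convex set in question to be
closed. This is so if the topology is also finer than that of pointwise
convergence, an assumption made throughout \cite{Sa1} but not repeated
in \cite{Sa2}. Without it the equality can fail (Example \ref{E3.5}).
We prove the density of the convex hull with no such assumption, and so
obtain the equality in every case in which it is true.

\section{Notation and definitions}

\subsection{Notation}

Let $\Ga=\{\Om_1,\Om_2,\ldots\}$ be a finite or infinite family of
countable sets. Put $\Om:=\cup_k\Om_k$ and $U_n:=\cup_{k\leq n}\Om_k$.
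If $\Ga$ is finite, conditions involving $\Om_k$ with $k>\#\,\Ga$ are
void. We write $\chi_A$ for the characteristic function of
$A\subseteq\Om$, $\de_g:=\chi_{\{g\}}$, and
$w(A):=\sum_{g\in A}w(g)$. Further,
\begin{enumerate}
\item[$\bullet$]
$\SC(\Ga)$ is the set of functions $w\geq0$ on $\Om$ with $w(\Om_k)=1$
for all $k$;
\item[$\bullet$]
$\SC^0(\Ga)$ is the set of functions $w\geq0$ on $\Om$ with
$w(\Om_k)\leq1$ for all $k$;
\item[$\bullet$]
$\ka(g)$ is the number of sets $\Om_k$ containing $g$, and
$\ka(\Om):=\sup_g\ka(g)$;
\item[$\bullet$]
a set $I\subseteq\Om$ is {\it independent} if $\#\,(I\cap\Om_k)\leq1$
for all $k$.
\end{enumerate}
As in \cite{Sa2}, we assume throughout that
\begin{enumerate}
\item[{\bf(a)}]
$\ka(g)<\infty$ for every $g\in\Om$.
\end{enumerate}
Thus a finite subset of $\Om$ meets only finitely many sets $\Om_k$.

The set of extreme points of a convex set $C$ is denoted by $\ex C$. A
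point $w\in C$ is extreme if and only if $w\pm h\in C$ implies $h=0$.
We shall often use the fact that $w\pm h\geq0$ implies $|h|\leq w$.

\subsection{The space $\WC$}

Fix a linear space $\WC$ of real functions on $\Om$ which contains
$\chi_I$ for every independent set $I$ and has the property
\begin{enumerate}
\item[{\bf(w)}]
$|\tilde w|\leq|w|$ and $w\in\WC$ imply $\tilde w\in\WC$.
\end{enumerate}
In particular, $\WC$ contains every finitely supported function. Our
object of study is $\SC(\Ga,\WC):=\SC(\Ga)\cap\WC$.

\begin{lemma}\label{L1.1}
$\ex\SC(\Ga,\WC)=\SC(\Ga,\WC)\cap\ex\SC^0(\Ga)$.
\end{lemma}

\begin{proof}
Let $w\in\SC(\Ga,\WC)$ and $w\pm h\in\SC^0(\Ga)$. The two numbers
$(w\pm h)(\Om_k)$ are at most $1$ and have mean $1$, so both equal $1$.
Also $h\in\WC$ by {\bf(w)}. Hence $w\pm h\in\SC(\Ga,\WC)$, and $w$ is
extreme in one of the two sets if and only if it is extreme in the
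other.
\end{proof}

\begin{lemma}\label{L1.2}
Every finitely supported $u_0\in\SC^0(\Ga)$ is a convex combination of
functions $u\in\ex\SC^0(\Ga)$ such that $\supp u\subseteq\supp u_0$,
and $u(\Om_k)=1$ whenever $u_0(\Om_k)=1$.
\end{lemma}

\begin{proof}
The functions in $\SC^0(\Ga)$ that vanish outside $\supp u_0$ form a
compact convex set of finite dimension. By Minkowski's theorem, $u_0$
is a convex combination, with positive coefficients, of extreme points
$u$ of this set. They are extreme in $\SC^0(\Ga)$, because $|h|\leq u$
implies $\supp h\subseteq\supp u_0$. The last assertion holds since
$u(\Om_k)\leq1$ for each of them.
\end{proof}

\section{Extreme points}

\subsection{The associated graph}

For a function $w$ on $\Om$, let $G_w$ be the graph with vertex set
$\supp w$ in which two distinct vertices are adjacent when some $\Om_k$
contains both. A cycle in this graph has at least three vertices. It is
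called {\it primitive} if every $\Om_k$ contains at most two of them.

\subsection{Necessary conditions}

\begin{lemma}\label{L2.1}
If $\ka(\Om)\leq2$, then every finitely supported $u\in\ex\SC^0(\Ga)$
takes its values in $\{0,\frac12,1\}$.
\end{lemma}

\begin{proof}
Let $F:=\{g:0<u(g)<1\}$, and let $\TC$ be the family of sets $\Om_k$
which meet $F$ and satisfy $u(\Om_k)=1$. Consider the linear system
\begin{equation}\label{2.1}
\supp h\subseteq F,\qquad h(\Om_k)=0\quad\text{for all }\Om_k\in\TC.
\end{equation}
Only finitely many sets $\Om_k$ meet $F$, so every solution satisfies
$u\pm th\in\SC^0(\Ga)$ for small $t>0$. Therefore $h=0$ is the only
solution, and $\#\,F\leq\#\,\TC$.

A set in $\TC$ contains no point with $u(g)=1$, and hence contains at
least two points of $F$. Consequently,
$$
2\,\#\,\TC\ \leq\ \sum_{\Om_k\in\TC}\#\,(\Om_k\cap F)\ \leq\
2\,\#\,F\ \leq\ 2\,\#\,\TC.
$$
So each set in $\TC$ contains exactly two points of $F$, and the values
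of $u$ at these points add up to $1$. This means that
$h=(u-\frac12)\chi_F$ solves \eqref{2.1}. Thus $u=\frac12$ on $F$.
\end{proof}

\begin{lemma}\label{L2.2}
If $\ka(\Om)\leq2$, then every $w\in\ex\SC^0(\Ga)$ takes its values in
$\{0,\frac12,1\}$.
\end{lemma}

\begin{proof}
We use the topology of pointwise convergence. The set $\SC^0(\Ga)$ is
compact, since it is cut out of $[0,1]^\Om$ by the inequalities
$v(A)\leq1$ for finite sets $A\subseteq\Om_k$. Fix $g\in\Om$. The sets
$$
K_t:=\{v\in\SC^0(\Ga):v(g)=t\},\qquad t=0,\tfrac12,1,
$$
are nonempty, compact and convex. The convex hull $K$ of their union is
a continuous image of the product of a triangle and these three sets,
so $K$ is compact too.

By Lemmas \ref{L1.2} and \ref{L2.1}, $K$ contains all finitely
supported functions in $\SC^0(\Ga)$. Since $w$ is the limit of its
truncations to finite sets, $w\in K$. Being extreme, $w$ must lie in
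one of the sets $K_t$.
\end{proof}

\subsection{Necessary and sufficient conditions}

We can now prove \cite[Theorem 2.11]{Sa2}.

\begin{theorem}\label{T2.3}
Let $\ka(\Om)\leq2$. A function $w$ on $\Om$ belongs to
$\ex\SC(\Ga,\WC)$ if and only if
\begin{enumerate}
\item[(1)]
$\supp w$ meets every $\Om_k$, and
\item[(2)]
every connected component of $G_w$ is either a single vertex, at which
$w=1$, or an odd primitive cycle, on which $w\equiv\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. \ Let $w\in\ex\SC(\Ga,\WC)$. By Lemmas \ref{L1.1} and \ref{L2.2},
each $\Om_k\cap\supp w$ consists of one point with value $1$ or of two
points with value $\frac12$. Hence (1) holds, the vertices with value
$1$ are isolated, and all cycles in $G_w$ are primitive.

A vertex with value $\frac12$ has at most two neighbours, as
$\ka(\Om)\leq2$. Its component is therefore a cycle or a finite or
infinite path. Unless it is an odd cycle, we can define $h$ to be
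alternately $\frac12$ and $-\frac12$ along the component and zero
elsewhere. Then $h(\Om_k)=0$ for all $k$ and $|h|\leq w$, so that
$w\pm h\in\SC(\Ga,\WC)$. This contradiction proves (2).

\smallskip\noindent 2. \
Let (1) and (2) hold. Each $\Om_k\cap\supp w$ is nonempty and lies in
one component of $G_w$. Suppose that this component is a cycle and that
$g$ is one of its vertices in $\Om_k$. By primitivity, the two edges of
the cycle at $g$ come from two different sets of $\Ga$, and $g$ belongs
to no third set. So $\Om_k\cap\supp w$ consists of two consecutive
vertices of the cycle. It follows that $w\in\SC(\Ga)$. The graph $G_w$
can be coloured with three colours, so $\supp w$ is a union of three
independent sets, and $w\in\WC$ by {\bf(w)}.

If $w\pm h\in\SC(\Ga)$, then $\supp h\subseteq\supp w$ and $h(\Om_k)=0$
for all $k$. Thus $h$ vanishes at the isolated vertices and takes
opposite values at consecutive vertices of each cycle. The cycles are
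odd, so $h=0$.
\end{proof}

For matrices, the edges of a primitive cycle lie alternately in rows
and in columns. Every such cycle is even, and Theorem \ref{T2.3}
becomes (I).

\section{Closed convex hull of extreme points}

\subsection{Topologies on $\WC$}

Let $\WC'$ consist of the functions $f$ on $\Om$ for which the series
$\langle w,f\rangle:=\sum_gw(g)f(g)$ converges absolutely for all
$w\in\WC$. We consider locally convex topologies $\Tf$ on $\WC$, write
$\cconv$ for the $\Tf$-closed convex hull, and use the conditions
\begin{enumerate}
\item[{\bf(w$_1$)}]
every continuous linear functional is $\langle\,\cdot\,,f\rangle$ for
some $f\in\WC'$;
\item[{\bf(w$_2$)}]
the functionals $w\mapsto w(\Om_k)$ are defined and continuous on
$\WC$;
\item[{\bf(w$_3$)}]
the functionals $w\mapsto w(g)$ are continuous.
\end{enumerate}
The last two conditions together imply that $\SC(\Ga,\WC)$ is closed.
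The hypothesis on $\Ga$ in \cite[Theorem 3.3]{Sa2} is
\begin{enumerate}
\item[{\bf(a$_2$)}]
for some $m\in\N$, one of the following holds:
\begin{enumerate}
\item[{\bf(a$_{21}$)}]
$\Om=U_m$;
\item[{\bf(a$_{22}$)}]
no $\Om_k$ with $k>m$ is covered by finitely many sets $\Om_j$ with
$j\ne k$.
\end{enumerate}
\end{enumerate}
No bound on $\ka(\Om)$ is assumed in this section.

\subsection{Reduction and extension lemmas}

Denote by $E_n$ the set of functions $u\in\ex\SC^0(\Ga)$ such that
$\supp u$ is a finite subset of $U_n$ and $u(\Om_k)=1$ for all
$k\leq n$.

\begin{lemma}\label{L3.1}
For all $w\in\SC(\Ga,\WC)$, $f\in\WC'$ and $n\in\N$ there exists
$u\in E_n$ with $\langle u,f\rangle\geq\langle\chi_{U_n}w,f\rangle$.
\end{lemma}

\begin{proof}
By {\bf(a)}, the sets $R_N:=U_n\cap\bigcup_{j>N}\Om_j$ decrease to the
empty set. Since $w(U_n)\leq n$, we can fix $N\geq n$ with
$w(R_N)\leq1$. The sets $\Om_1,\ldots,\Om_N,R_N$ cut $U_n$ into
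finitely many cells. In each cell $A$ with $w(A)>0$, choose a point
$g_A$ at which $f$ is at least its weighted mean:
$$
w(A)\,f(g_A)\ \geq\ \sum_{g\in A}w(g)f(g).
$$
Put $u_0:=\sum_Aw(A)\,\de_{g_A}$. Then
$\langle u_0,f\rangle\geq\langle\chi_{U_n}w,f\rangle$, and $u_0$ has
the same mass as $w$ on every cell. Hence
$$
u_0(\Om_j)=w(\Om_j\cap U_n)\quad(j\leq N),\qquad
u_0(\Om_j)\leq w(R_N)\leq1\quad(j>N).
$$
Thus $u_0\in\SC^0(\Ga)$ and $u_0(\Om_k)=1$ for $k\leq n$. By Lemma
\ref{L1.2}, $u_0$ is a convex combination of functions $u\in E_n$, and
one of them satisfies $\langle u,f\rangle\geq\langle u_0,f\rangle$.
\end{proof}

\begin{lemma}\label{L3.2}
Let {\bf(a$_{22}$)} hold, $n\geq m$ and $u\in E_n$. Then there exist
$v\in\ex\SC(\Ga,\WC)$ and independent sets
$I,J\subseteq\Om\setminus U_n$ such that $|v-u|\leq\chi_I+\chi_J$.
\end{lemma}

\begin{proof}
1. \ For $k=n+1,n+2,\ldots$ in turn, put
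$F_k:=\supp u\cup\{g_i:n<i<k\}$ and choose $g_k\in\Om_k$ so that
\begin{equation}\label{3.1}
g_k\notin\Om_j\quad\text{if }j<k,\quad\text{or if }j>k\text{ and }
\Om_j\cap F_k\ne\varnothing.
\end{equation}
Only finitely many sets are excluded, so {\bf(a$_{22}$)} provides such
a point. Define
$$
u_n:=u,\qquad u_k:=u_{k-1}+\bigl(1-u_{k-1}(\Om_k)\bigr)\,\de_{g_k}.
$$
This step makes the mass of $\Om_k$ equal to $1$. Every other set
containing $g_k$ had mass zero before the step, by \eqref{3.1}. By
induction, $u_k\in\SC^0(\Ga)$ and $u_k(\Om_j)=1$ for $j\leq k$. Later
steps do not alter the values on $U_k$. Hence there is a function
$v\in\SC(\Ga)$ equal to $u_k$ on $U_k$ for every $k\geq n$.

\smallskip\noindent 2. \
By \eqref{3.1}, the set $U_n$ contains none of the chosen points. For
$k>n$, the set $\Om_k$ contains no $g_i$ with $i>k$. It contains at
most one $g_i$ with $i<k$, because once it has received such a point it
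is excluded until step $k$. Colour the chosen points successively with
two colours, giving $g_k$ a colour different from that of the earlier
point in $\Om_k$, if there is one. The colour classes $I$ and $J$ are
independent, and $0\leq v-u\leq\chi_I+\chi_J$. In particular,
$v\in\WC$.

\smallskip\noindent 3. \
Let $v\pm h\in\SC(\Ga)$. Then
$u\pm\chi_{U_n}h=\chi_{U_n}(v\pm h)\in\SC^0(\Ga)$, so $h=0$ on $U_n$.
Suppose that $k>n$ and $h=0$ on $U_{k-1}$. Since $|h|\leq v$, the only
point of $\Om_k$ at which $h$ can be nonzero is $g_k$. But
$h(\Om_k)=0$, so $h=0$ on $U_k$. By induction $h=0$, and $v$ is
extreme.
\end{proof}

\begin{lemma}\label{L3.3}
Let $f\in\WC'$ and $\ve>0$. If $n$ is large enough, then
$|f|(I)\leq\ve$ for every independent set $I\subseteq\Om\setminus U_n$.
\end{lemma}

\begin{proof}
Otherwise, outside each $U_n$ there is a finite independent set on
which the sum of $|f|$ exceeds $\ve$. Choose such sets $I_1,I_2,\ldots$
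successively, so that $I_r$ avoids the finitely many sets $\Om_k$ which
meet $I_1\cup\dots\cup I_{r-1}$. They are disjoint and their union $I$
is independent. Then $\chi_I\in\WC$ and $|f|(I)=\infty$, contrary to
$f\in\WC'$.
\end{proof}

\subsection{Closed convex hull}

The next statement is \cite[Theorem 3.3]{Sa2}, with the role of
closedness made explicit.

\begin{theorem}\label{T3.4}
Assume {\bf(a)}, {\bf(w)} and {\bf(a$_2$)}. In every topology $\Tf$
satisfying {\bf(w$_1$)},
\begin{equation}\label{3.2}
\SC(\Ga,\WC)\ \subseteq\ \cconv\ex\SC(\Ga,\WC).
\end{equation}
The two sides are equal if and only if $\SC(\Ga,\WC)$ is closed. In
particular, they are equal under {\bf(w$_2$)} and {\bf(w$_3$)}.
\end{theorem}

\begin{proof}
Let $w\in\SC(\Ga,\WC)$. In the case {\bf(a$_{21}$)} we have
$w(\Om)\leq m$, so {\bf(a)} gives $w(\cup_{j>N}\Om_j)\to0$ as
$N\to\infty$. Since $w(\Om_j)=1$ for all $j$, the family $\Ga$ is
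finite, and {\bf(a$_{22}$)} holds trivially with $m=\#\,\Ga$. We may
therefore assume {\bf(a$_{22}$)}.

Given $f\in\WC'$ and $\ve>0$, take $n\geq m$ so large that Lemma
\ref{L3.3} applies and $\sum_{g\notin U_n}|w(g)f(g)|\leq\ve$. Let $u$
be given by Lemma \ref{L3.1}, and let $v\in\ex\SC(\Ga,\WC)$ be its
extension from Lemma \ref{L3.2}. Then
$$
\langle v,f\rangle\ \geq\ \langle u,f\rangle-2\ve\ \geq\
\langle\chi_{U_n}w,f\rangle-2\ve\ \geq\ \langle w,f\rangle-3\ve.
$$
By {\bf(w$_1$)}, no continuous linear functional strictly separates $w$
from the set $\cconv\ex\SC(\Ga,\WC)$, and the separation theorem yields
\eqref{3.2}. It follows that the right hand side of \eqref{3.2} is the
closure of the convex set $\SC(\Ga,\WC)$, which gives the remaining
assertions.
\end{proof}

This completes the proofs of the two theorems. We end with three
comments on the hypotheses.

\begin{example}\label{E3.5}
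Conditions {\bf(w$_1$)} and {\bf(w$_2$)} alone do not give equality in
\eqref{3.2}, even for Hausdorff topologies. Take $\Ga=\{\N\}$ and
$\WC=l^1$. Let $\Tf$ be the weak topology defined by the convergent
sequences $f$ with $\lim_nf(n)=2f(1)-f(2)$. These include $\chi_\N$,
$\de_1+2\de_2$ and all $\de_n$ with $n\geq3$. So $\Tf$ is Hausdorff and
satisfies {\bf(w$_1$)} and {\bf(w$_2$)}. However, the extreme points
$\de_n$ converge to $2\de_1-\de_2$, which is not in $\SC(\Ga)$.
\end{example}

\begin{example}\label{E3.6}
It is suggested in \cite[Section 3.1]{Sa2} that {\bf(a$_2$)} might be
superfluous. In general it is not. Let $\Om$ be the disjoint union of
arrays $B_n$, $n\geq2$, where $B_n$ has $n+1$ rows of $n$ points each.
Let $\Ga$ consist of all sets obtained by deleting one row from one
array. A function $w\geq0$ lies in $\SC(\Ga)$ exactly when, for each
$n$, every row of $B_n$ has mass $1/n$.

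Let $\WC$ consist of the functions $w$ for which there is a constant
$C$ such that, for every $n$, the bound $|w|\leq Cn^{-2}$ holds at all
but at most $C$ points of $B_n$. This linear space satisfies {\bf(w)}.
It contains $\chi_I$ for independent $I$, since such a set has at most
one point in each array. The weak topology defined by $\WC'$ satisfies
{\bf(w$_1$)}--{\bf(w$_3$)}.

The function equal to $n^{-2}$ on $B_n$ belongs to $\SC(\Ga,\WC)$. On
the other hand, mass can be shifted within a row, so an extreme point
would have only one nonzero value in each row. It would equal $1/n$ at
$n+1$ points of every $B_n$, which is impossible in $\WC$. Thus
$\SC(\Ga,\WC)$ is nonempty and has no extreme points.
\end{example}

\begin{remark}\label{R3.7}
If $\ka(\Om)\leq2$, then {\bf(a$_2$)} can be omitted. By Choquet's
theorem \cite[Section 3]{Ph}, every point of a metrizable compact
convex subset of a locally convex space is the barycentre of a
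probability measure carried by its extreme points. Apply this to
$w\in\SC(\Ga,\WC)$ as a point of $\SC^0(\Ga)\subset\R^\Om$, and call
the measure $\mu$. As $v(\Om_k)\leq1$ and
$\int v(\Om_k)\,d\mu(v)=1$, almost every $v$ lies in $\ex\SC(\Ga)$. The
description in Theorem \ref{T2.3} does not depend on $\WC$, so this set
coincides with $\ex\SC(\Ga,\WC)$. For $f\in\WC'$, Fubini's theorem
gives $\int\langle v,f\rangle\,d\mu(v)=\langle w,f\rangle$. Hence
$\langle v,f\rangle\geq\langle w,f\rangle$ for some
$v\in\ex\SC(\Ga,\WC)$, and \eqref{3.2} follows as before.
\end{remark}

\end{document}
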